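\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\core}{C_c^{\infty}(\Omega)}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{\textbf{A short proof of the Agmon-Allegretto-Piepenbrink theorem for the $\A$-Laplacian with a potential}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give an elementary proof of the Agmon-Allegretto-Piepenbrink (AAP) type theorem of Hou, Pinchover, and Rasila for the equation
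$$-\dive\A(x,\nabla u)+V|u|^{p-2}u=0$$
in a domain $\Omega\subseteq\R^n$, with $1<p<\infty$ and $V$ in a local Morrey space. The Harnack inequalities, the H\"older estimate, and the maximum principles of the original proof are replaced by one integral estimate, which is proved without iteration or covering arguments. The proof applies to every locally infinitesimally form-bounded potential. The same method yields the basic characterizations of criticality, with no additional convexity or regularity assumption.
\end{abstract}

\section{Introduction}
Let $\Omega$ be a domain in $\R^n$, where $n\geq2$, and fix $1<p<\infty$. We consider the equation
\begin{equation}\label{eq}
Q'_V[u]\triangleq-\dive\A(x,\nabla u)+V|u|^{p-2}u=0\qquad\text{in }\Omega,
\end{equation}
whose principal part is the $\A$-Laplacian of Heinonen, Kilpel\"ainen, and Martio \cite{HKM}, together with its energy functional
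$$Q_V[\varphi]\triangleq\int_\Omega\big(\A(x,\nabla\varphi)\cdot\nabla\varphi+V|\varphi|^p\big)\dx .$$
An Agmon-Allegretto-Piepenbrink (AAP) type theorem asserts that $Q_V\geq0$ on $\core$ exactly when \eqref{eq} has a positive solution, or a positive supersolution.

For linear equations, the result goes back to \cite{Agmon,Allegretto,MP}. It was proved for the $p$-Laplacian by Pinchover and Tintarev \cite{PT}, and for the $(p,A)$-Laplacian by Pinchover and Regev \cite{PR} and, with Morrey potentials, by Pinchover and Psaradakis \cite{PP}. Hou, Pinchover, and Rasila \cite[Theorem~5.3]{HPR} obtained it for the $\A$-Laplacian with a Morrey potential, as an equivalence of five assertions, two of which concern a first-order equation. For later work based on these theorems, see \cite{DKP,Hou1,Hou2}.

The hard part is to construct a positive solution. One solves approximate problems on an exhaustion of $\Omega$, and then needs compactness. In \cite{HPR,PP}, the approximate solutions are positive by a maximum principle and the weak Harnack inequality, and they are compact by the Harnack inequality and a H\"older estimate. These proofs therefore rest on the De Giorgi-Nash-Moser theory for equations with Morrey coefficients.

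The work closest to ours is that of Jaye, Maz'ya, and Verbitsky \cite{JMV1,JMV2} on distributional potentials. They also bound the approximate solutions in integral norms, starting from a form bound for $|\nabla\log v|^p$. Their route passes through BMO, weak reverse H\"older inequalities, doubling, and chains of balls. Their quasilinear theorem assumes a strict form bound on the potential and an operator that is strongly monotone and continuous in $x$, so it does not contain the theorem of \cite{HPR}.

Our aim is to prove \cite[Theorem~5.3]{HPR} from textbook facts on Sobolev spaces. The only other input is the Morrey-Adams inequality, which is already needed to define weak solutions. The proof rests on the estimate
\begin{equation}\label{intro}
\|v\|_{W^{1,p}(\omega)}\leq C\int_Ev\dx
\end{equation}
for nonnegative solutions, where $\omega\Subset\Omega$ and $E\subseteq\omega$ is any set of positive measure. It gives positivity and compactness at once. The observation behind \eqref{intro} is that, by Sobolev extension, the form bound for $|\nabla\log v|^p$ also holds for test functions \emph{that do not vanish on the boundary}. We may thus apply it to $v^s$ itself. For small $s$, the Poincar\'e inequality then closes the estimate on a single domain, and one use of H\"older's inequality leads from $v^s$ back to $v$.

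The remaining ingredients are known. The exhaustion with the potentials $V+1/i$ is taken from \cite{HPR,PP}, and the boundary value $1$ and an integral normalization appear in \cite{JMV2}. We use Moser's logarithmic test function \cite{Moser}, Picone's identity \cite{AH,Jaros}, Minty's monotonicity argument \cite{Minty}, and the familiar device of a high power of a cutoff function. Applying a Poincar\'e inequality to a small exponential is a standard way to prove exponential integrability of Lipschitz functions; cf.\ \cite{AS}.

The plan of the paper is the following. Section~\ref{setting} fixes the assumptions. Section~\ref{local} proves \eqref{intro}, and Section~\ref{AAP} proves the AAP type theorem. Section~\ref{crit} is an application, and is not needed for that proof. There we recover the ground state theorem and the characterizations of criticality \cite[Theorems~6.9 and~6.12]{HPR} without the stronger convexity and the gradient bounds required in \cite[Assumptions~2.8 and~6.1]{HPR}.

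\section{$\A$-Laplacian and form-bounded potentials}\label{setting}
In this section, we state our hypotheses and their immediate consequences. The letters $c,C$ denote positive constants that may change from line to line, and $W^{1,p}_c$ denotes the compactly supported functions in $W^{1,p}$.

\subsection{The operator $\A$}
The hypotheses on $\A$ are those of \cite{HPR}.

\begin{assumption}\label{assA}
We have $\A(x,\xi)=\nabla_\xi F(x,\xi)$, where $F:\Omega\times\R^n\to[0,\infty)$ is measurable in $x$. For a.e.\ $x$, the function $F(x,\cdot)$ is strictly convex and $C^1$, and $F(x,\lambda\xi)=|\lambda|^pF(x,\xi)$ for $\lambda\in\R$. For each $\omega\Subset\Omega$, there are positive constants $\kappa_\omega,\nu_\omega$ with $\kappa_\omega|\xi|^p\leq F(x,\xi)\leq\nu_\omega|\xi|^p$ for a.e.\ $x\in\omega$ and all $\xi$.
\end{assumption}

We suppress $x$ and write $|\xi|_\A^p\triangleq\A(\xi)\cdot\xi=pF(\xi)$. Convexity and homogeneity show that $\A$ is monotone, that $\A(\lambda\xi)=|\lambda|^{p-2}\lambda\A(\xi)$, and that $|\A(\xi)|\leq C|\xi|^{p-1}$ on each $\omega\Subset\Omega$ \cite[Lemma~5.9]{HKM}. The Bregman distance
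$$D(\xi,\sigma)\triangleq|\xi|_\A^p+(p-1)|\sigma|_\A^p-p\A(\sigma)\cdot\xi
=p\big(F(\xi)-F(\sigma)-\A(\sigma)\cdot(\xi-\sigma)\big)$$
is nonnegative and vanishes only for $\xi=\sigma$. By Young's inequality, on each $\omega\Subset\Omega$,
\begin{equation}\label{young}
|\sigma|^p\leq C\big(D(\xi,\sigma)+|\xi|^p\big),\qquad|\xi|^p\leq C\big(D(\xi,\sigma)+|\sigma|^p\big).
\end{equation}

\subsection{The potential $V$}
\begin{assumption}\label{assV}
We have $V\in L^1_\loc(\Omega)$, and for each domain $\omega\Subset\Omega$ and each $\delta>0$,
\begin{equation}\label{form}
\int_\omega|V||\varphi|^p\dx\leq\delta\|\nabla\varphi\|_p^p+C_{\omega,\delta}\|\varphi\|_p^p\qquad\forall\varphi\in W^{1,p}_0(\omega).
\end{equation}
\end{assumption}

In \cite{HPR}, the potential lies in the local Morrey space $M^q_\loc(p;\Omega)$. For $p>n$, this space is $L^1_\loc(\Omega)$. For $p\leq n$, it consists of those $V\in L^1_\loc(\Omega)$ for which, on each domain $\omega\Subset\Omega$, the quantity $h(r)\int_{\omega\cap B_r(y)}|V|\dx$ is bounded over $y\in\omega$ and $0<r<\operatorname{diam}\omega$. Here $h(r)=r^{-n/q'}$ with $q>n/p$ if $p<n$, and $h(r)=(\log(\operatorname{diam}\omega/r))^{q/n'}$ with $q>n$ if $p=n$. The Morrey-Adams inequality \cite[Theorem~2.4]{PP} states that \emph{every $V\in M^q_\loc(p;\Omega)$ satisfies \eqref{form}}. Our proofs use nothing else about Morrey spaces.

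Assumptions~\ref{assA} and~\ref{assV} are in force from now on. They pass to subdomains, and to every potential whose modulus is at most $1+|V|$. We record two consequences. First,
\begin{equation}\label{compact}
u_i\rightharpoonup u\ \text{ in }W^{1,p}_\loc(\Omega)\quad\Longrightarrow\quad u_i\to u\ \text{ in }L^p_\loc\big(\Omega,(1+|V|)\dx\big).
\end{equation}
To see this, apply \eqref{form} to a cutoff of $u_i-u$, use Rellich's theorem, and let $\delta\to0$. Second, for $\omega\Subset\Omega$, $0\leq\zeta\in C^1_c(\omega)$, and $u\in W^{1,p}(\omega)$,
\begin{equation}\label{garding}
c\|\nabla(\zeta u)\|_p^p\leq\int_\omega\zeta^p\big(|\nabla u|_\A^p+V|u|^p\big)\dx+C\|(\zeta+|\nabla\zeta|)u\|_p^p,
\end{equation}
with $c,C$ independent of $\zeta$ and $u$. This follows from $|\zeta\nabla u|^p\geq2^{1-p}|\nabla(\zeta u)|^p-|u\nabla\zeta|^p$ and from \eqref{form} with $\varphi=\zeta u$ and a small $\delta$.

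\subsection{Weak solutions}
\begin{definition}
We call $v\in W^{1,p}_\loc(\Omega)$ a \emph{solution} of \eqref{eq} if
\begin{equation}\label{weak}
\int_\Omega\big(\A(\nabla v)\cdot\nabla\psi+V|v|^{p-2}v\psi\big)\dx=0\qquad\forall\psi\in\core.
\end{equation}
We call $S\in L^p_\loc(\Omega;\R^n)$ a \emph{solution} of the first-order equation
\begin{equation}\label{first}
-\dive\A(x,S)+(1-p)\A(x,S)\cdot S+V=0\qquad\text{in }\Omega
\end{equation}
if
\begin{equation}\label{weakfirst}
\int_\Omega\big(\A(S)\cdot\nabla\psi+(1-p)|S|_\A^p\psi+V\psi\big)\dx=0\qquad\forall\psi\in\core.
\end{equation}
For a \emph{supersolution} of either equation, the integral is required to be nonnegative whenever $\psi\geq0$. A Sobolev function is \emph{positive} if it is positive a.e.\ (see Remark~\ref{pointwise}).
\end{definition}

By \eqref{form}, the functional $Q_V$ is continuous on $W^{1,p}_0(\omega)$ for $\omega\Subset\Omega$. By mollification, we may take $\psi\in W^{1,p}_c(\Omega)$ in \eqref{weak}, and bounded $\psi\in W^{1,p}_c(\Omega)$ in \eqref{weakfirst}. The same holds for supersolutions, with $\psi\geq0$.

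\section{A local estimate for nonnegative solutions}\label{local}
In this section, we first bound the logarithmic gradient of a supersolution, and then deduce \eqref{intro}.

\subsection{Picone inequality and logarithmic gradients}
\begin{lemma}\label{picone}
If $S$ is a supersolution of \eqref{first}, then
$$\int_\Omega D(\nabla\varphi,\varphi S)\dx\leq Q_V[\varphi]\qquad\forall\varphi\in W^{1,p}_c(\Omega).$$
\end{lemma}
\begin{proof}
For $\varphi\in\core$, take $\psi=|\varphi|^p$ and note that $\A(S)\cdot\nabla\psi=p\A(\varphi S)\cdot\nabla\varphi$. The general case follows by approximation and Fatou's lemma.
\end{proof}

\begin{lemma}\label{log}
Let $G\Subset\omega'\Subset\Omega$ be domains, with $G$ Lipschitz. Let $v\geq0$ be a (super)solution of $Q'_{V+t}[u]=0$ in $\omega'$, where $0\leq t\leq1$, and let $\varepsilon>0$. Then $S_\varepsilon\triangleq\nabla v/(v+\varepsilon)$ is a (super)solution of \eqref{first} in $\omega'$ with the potential $V_\varepsilon\triangleq(V+t)\big(v/(v+\varepsilon)\big)^{p-1}$. Moreover,
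\begin{equation}\label{mult}
\|fS_\varepsilon\|_{L^p(G)}\leq K\|f\|_{W^{1,p}(G)}\qquad\forall f\in W^{1,p}(G),
\end{equation}
where $K$ does not depend on $v$, $t$, or $\varepsilon$.
\end{lemma}
\begin{proof}
The first claim is the weak formulation for $v$ with the test function $\psi(v+\varepsilon)^{1-p}$. For the second, extend $f$ to $\varphi\in W^{1,p}_c(\omega')$ with $\|\varphi\|_{W^{1,p}(\omega')}\leq C\|f\|_{W^{1,p}(G)}$. Since $|V_\varepsilon|\leq1+|V|$, we obtain from \eqref{young}, Lemma~\ref{picone}, and \eqref{form} that
\[\|\varphi S_\varepsilon\|_p^p\leq C\big(Q_{1+|V|}[\varphi]+\|\nabla\varphi\|_p^p\big)\leq C\|\varphi\|_{W^{1,p}(\omega')}^p.\qedhere\]
\end{proof}

\subsection{The main estimate}
\begin{proposition}\label{key}
Let $\omega\Subset\omega'\Subset\Omega$ be domains, and let $E\subseteq\omega$ have positive measure. There is a constant $C$ such that
$$\|v\|_{W^{1,p}(\omega)}\leq C\int_Ev\dx$$
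for every $t\in[0,1]$ and every nonnegative solution $v$ of $Q'_{V+t}[u]=0$ in $\omega'$.

In particular, a nonnegative solution of this equation in any subdomain of $\Omega$ is either positive or zero.
\end{proposition}
\begin{proof}
Fix a Lipschitz domain $G$ with $\omega\Subset G\Subset\omega'$. All norms below are taken over $G$.

\emph{Step 1: a small power of $v$.} The Poincar\'e inequality provides a constant $P$ such that
\begin{equation}\label{poincare}
\|f\|_{W^{1,p}}\leq P\Big(\|\nabla f\|_p+\int_E|f|\dx\Big)\qquad\forall f\in W^{1,p}(G).
\end{equation}
Let $s\triangleq\min\{1,1/(2KP)\}$ and $f\triangleq(v+\varepsilon)^s\in W^{1,p}(G)$. Then $\nabla f=sfS_\varepsilon$, so \eqref{mult} gives $P\|\nabla f\|_p\leq\frac12\|f\|_{W^{1,p}}$. Hence $\|f\|_{W^{1,p}}\leq2P\int_Ef\dx$. Letting $\varepsilon\to0$ and using H\"older's inequality, we get
\begin{equation}\label{small}
\|v^s\|_p\leq2P\int_Ev^s\dx\leq C\Big(\int_Ev\dx\Big)^s.
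\end{equation}

\emph{Step 2: from $v^s$ to $v$.} Choose $\eta\in C_c^\infty(G)$ with $0\leq\eta\leq1$ and $\eta=1$ on $\omega$. Put $m\triangleq n/s$ and $\zeta\triangleq\eta^m$. Since $t\geq0$, the test function $\zeta^pv$ gives
$$\int_G\zeta^p\big(|\nabla v|_\A^p+Vv^p\big)\dx\leq C\|\zeta\nabla v\|_p^{p-1}\|v\nabla\zeta\|_p.$$
Insert this in \eqref{garding}, write $\zeta\nabla v=\nabla(\zeta v)-v\nabla\zeta$, and apply Young's inequality. The result is the Caccioppoli inequality
\begin{equation}\label{cacc}
\|\nabla(\zeta v)\|_p\leq C\|(\zeta+|\nabla\zeta|)v\|_p.
\end{equation}
Now $(\zeta+|\nabla\zeta|)v\leq C\eta^{m-1}v=C(\zeta v)^{1-1/m}v^{1/m}$. Let $r\triangleq np/(n-1)$, so that $\frac1p=\frac1r+\frac1{np}$ and $W^{1,p}_0(G)$ embeds in $L^r(G)$. As $G$ is bounded, the H\"older and Sobolev inequalities yield
\begin{equation}\label{interp}
\|(\zeta+|\nabla\zeta|)v\|_p\leq C\|\zeta v\|_r^{1-1/m}\|v^{1/m}\|_{np}\leq C\|\nabla(\zeta v)\|_p^{1-1/m}\|v^s\|_p^{1/n}.
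\end{equation}
By \eqref{cacc}, \eqref{interp}, and \eqref{small},
$$\|v\|_{W^{1,p}(\omega)}\leq C\|\nabla(\zeta v)\|_p\leq C\|v^s\|_p^{1/s}\leq C\int_Ev\dx.$$

Finally, suppose that a nonnegative solution $v$ in a subdomain vanishes on a set of positive measure. Taking $E=\omega\cap\{v=0\}$ and letting $\omega$ exhaust that subdomain, we find $v=0$.
\end{proof}

\section{Agmon-Allegretto-Piepenbrink theorem}\label{AAP}
We now prove the main result. For $V\in M^q_\loc(p;\Omega)$, it is \cite[Theorem~5.3]{HPR}. Fix Lipschitz domains $\omega_1\Subset\omega_2\Subset\cdots$ whose union is $\Omega$.

\begin{theorem}[AAP type theorem]\label{main}
Let $\A$ satisfy Assumption~\ref{assA}. Let $V\in M^q_\loc(p;\Omega)$ or, more generally, let $V$ satisfy Assumption~\ref{assV}. The following are equivalent:
\begin{enumerate}
\item[$(1)$] $Q_V\geq0$ on $\core$;
\item[$(2)$] equation \eqref{eq} has a positive solution in $W^{1,p}_\loc(\Omega)$;
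\item[$(3)$] equation \eqref{eq} has a positive supersolution in $W^{1,p}_\loc(\Omega)$;
\item[$(4)$] equation \eqref{first} has a solution in $L^p_\loc(\Omega;\R^n)$;
\item[$(5)$] equation \eqref{first} has a supersolution in $L^p_\loc(\Omega;\R^n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $(2)\Rightarrow(3)$ and $(4)\Rightarrow(5)$ are trivial, and $(5)\Rightarrow(1)$ follows from Lemma~\ref{picone}.

\medskip
$(2)\Rightarrow(4)$ and $(3)\Rightarrow(5)$. Let $v$ be a positive (super)solution, and apply Lemma~\ref{log} with $t=0$. By \eqref{mult} with $f=1$ and monotone convergence, $S\triangleq\nabla v/v$ lies in $L^p_\loc(\Omega;\R^n)$. As $\varepsilon\to0$, we have $S_\varepsilon\to S$ and $V_\varepsilon\to V$ a.e., with $|S_\varepsilon|\leq|S|$ and $|V_\varepsilon|\leq|V|$. By dominated convergence, $S$ is a (super)solution of \eqref{first}.

\medskip
$(1)\Rightarrow(2)$. \emph{Approximate solutions.} Given $i$, choose $0\leq\chi\in\core$ with $\chi=1$ on $\omega_i$, and minimize $Q_{V+1/i}$ over $\chi+W^{1,p}_0(\omega_i)$. On this set, $Q_{V+1/i}[u]\geq\|u\|_p^p/i$ by $(1)$. A minimizing sequence is therefore bounded in $L^p$, and then in $W^{1,p}$ by \eqref{garding} with $\zeta=1$ on the support of $\chi$. The functional is weakly lower semicontinuous by the convexity of $F$ and \eqref{compact}, so a minimizer $u$ exists.

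The function $v_i\triangleq|u|$ lies in the same set and has the same energy. Hence it solves $Q'_{V+1/i}[v_i]=0$ in $\omega_i$. It is not zero there, because $1\notin W^{1,p}_0(\omega_i)$. By Proposition~\ref{key}, it is positive in $\omega_i$, and we multiply it by a constant so that $\int_{\omega_1}v_i\dx=1$.

\emph{Passage to the limit.} By Proposition~\ref{key} with $E=\omega_1$, the sequence $\{v_i\}$ is bounded in every $W^{1,p}(\omega_j)$. Along a diagonal subsequence,
$$v_i\rightharpoonup v\ \text{ in }W^{1,p}_\loc(\Omega),\qquad\A(\nabla v_i)\rightharpoonup T\ \text{ in }L^{p'}_\loc(\Omega;\R^n).$$
By \eqref{compact}, we have $v\geq0$, $\int_{\omega_1}v\dx=1$, and $-\dive T+Vv^{p-1}=0$ in $\Omega$.

It remains to identify $T$. Let $0\leq\eta\in\core$. For large $i$, test the equation for $v_i$ with $\eta(v_i-v)$. By H\"older's inequality and \eqref{compact},
$$\int_\Omega\eta\A(\nabla v_i)\cdot\nabla(v_i-v)\dx=-\int_\Omega(v_i-v)\Big(\A(\nabla v_i)\cdot\nabla\eta+\big(V+\tfrac1i\big)v_i^{p-1}\eta\Big)\dx\to0.$$
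Together with monotonicity, this gives, for each fixed $\xi\in\R^n$,
$$0\leq\int_\Omega\eta\big(\A(\nabla v_i)-\A(\xi)\big)\cdot(\nabla v_i-\xi)\dx\to\int_\Omega\eta\big(T-\A(\xi)\big)\cdot(\nabla v-\xi)\dx.$$
So at a.e.\ point, $(T-\A(\xi))\cdot(\nabla v-\xi)\geq0$ for all rational $\xi$, and by continuity for all $\xi$. At such a point take $\xi=\nabla v-\tau e$ with $e\in\R^n$, divide by $\tau$, and let $\tau\downarrow0$. We get $(T-\A(\nabla v))\cdot e\geq0$ for all $e$, that is, $T=\A(\nabla v)$. Thus $v$ is a nonzero nonnegative solution of \eqref{eq}, and it is positive by Proposition~\ref{key}.
\end{proof}

\begin{remark}\label{pointwise}
For $V\in M^q_\loc(p;\Omega)$, every nonzero nonnegative solution has a locally H\"older continuous representative that is positive at each point. This is classical regularity theory; see \cite[Theorems~3.14 and~4.11]{MZ} for $p\leq n$ and \cite[Theorem~7.4.1]{PS} for $p>n$. For such potentials, it is therefore immaterial whether positivity in Theorem~\ref{main} is understood pointwise or almost everywhere.

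This regularity played no role above, and it can fail under Assumption~\ref{assV}. For example, let $p=2$, $n\geq3$, and $\Omega=B_{1/2}(0)$. The unbounded function $v=\log(1/|x|)$ solves $-\Delta v+Vv=0$ with $V=-(n-2)/(|x|^2\log(1/|x|))$, and this potential satisfies \eqref{form} by Hardy's inequality.
\end{remark}

\section{Application to criticality theory}\label{crit}
In this section, we assume that $Q_V\geq0$ on $\core$, and we apply the two steps of Proposition~\ref{key} to functions of small energy.

\subsection{Convergence of null-sequences}
\begin{definition}
A \emph{Hardy-weight} is a measurable function $W\geq0$, not a.e.\ zero, such that $Q_V[\varphi]\geq\int_\Omega W|\varphi|^p\dx$ on $\core$. The functional $Q_V$ is \emph{subcritical} if it has a Hardy-weight, and \emph{critical} otherwise. A \emph{null-sequence} is a sequence of nonnegative functions such that, for some open $U\Subset\Omega$,
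\begin{equation}\label{null}
u_k\in W^{1,p}_c(\Omega)\cap L^\infty(\Omega),\qquad\|u_k\|_{L^p(U)}=1,\qquad Q_V[u_k]\to0.
\end{equation}
\end{definition}

\begin{proposition}\label{ground}
Let $v$ be a positive supersolution of \eqref{eq}, and let $u_k$ be functions of arbitrary sign satisfying \eqref{null}. Then a subsequence converges to one of $\pm v/\|v\|_{L^p(U)}$, weakly in $W^{1,p}_\loc(\Omega)$, strongly in $L^p_\loc(\Omega)$, and a.e.
\end{proposition}
\begin{proof}
\emph{Boundedness.} Fix Lipschitz domains with $U\Subset\omega\Subset G\Subset\Omega$, and take norms over $G$. By Theorem~\ref{main} and its proof, there is a positive solution $w$, and $S\triangleq\nabla w/w$ solves \eqref{first}. By monotone convergence, $S$ satisfies \eqref{mult}. Let $u\triangleq|u_k|$, where $k$ is so large that $Q_V[u]\leq1$. Then $d\triangleq D(\nabla u,uS)^{1/p}$ satisfies $\|d\|_p\leq1$ by Lemma~\ref{picone}.

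For $0<s\leq1$ and $f\triangleq(u+1)^s$, inequality \eqref{young} gives $|\nabla f|\leq Cs(f|S|+d)$. Hence $\|\nabla f\|_p\leq Cs(\|f\|_{W^{1,p}}+1)$. By \eqref{poincare} with $E=U$, we get $\|u^s\|_p\leq C$ for a small $s$, with $s$ and $C$ independent of $k$.

For this $s$, take $m$ and $\zeta$ as in Step~2 of Proposition~\ref{key}. The choice $\psi=(\zeta u)^p$ in \eqref{weakfirst}, followed by \eqref{mult} for $\zeta u$, gives
\begin{align*}
\int_G\zeta^p\big(|\nabla u|_\A^p+Vu^p\big)\dx&=\int_G\zeta^pd^p\dx-p\int_Gu\,\A(\zeta uS)\cdot\nabla\zeta\dx\\
&\leq1+C\|\nabla(\zeta u)\|_p^{p-1}\|u\nabla\zeta\|_p.
\end{align*}
We now use \eqref{garding}, Young's inequality, and \eqref{interp}, whose proof did not involve the equation:
$$\|\nabla(\zeta u)\|_p\leq C+C\|(\zeta+|\nabla\zeta|)u\|_p\leq C+C\|\nabla(\zeta u)\|_p^{1-1/m}.$$
Thus $\{u_k\}$ is bounded in $W^{1,p}(\omega)$.

\emph{The limit.} A subsequence converges in the three stated senses to some $\phi$ with $\|\phi\|_{L^p(U)}=1$. The field $\tilde S\triangleq\nabla v/v$ is a supersolution of \eqref{first}. By Lemma~\ref{picone}, we may therefore assume that $D(\nabla u_k,u_k\tilde S)\to0$ a.e. At a.e.\ point, $\nabla u_k$ is then bounded by \eqref{young}, and each of its cluster points $\xi$ satisfies $D(\xi,\phi\tilde S)=0$. So $\nabla u_k\to\phi\tilde S$ a.e. Since weak and a.e.\ limits agree, $\nabla\phi=\phi\tilde S$.

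Consider a cube compactly contained in $\Omega$, with edges parallel to the axes. On almost every segment across it in the $j$th direction, $\phi$ and $v$ are absolutely continuous solutions of the linear equation $y'=\tilde S_jy$, whose coefficient is integrable. Hence $\phi/v$ is constant on these segments. By Fubini's theorem it is constant a.e.\ in the cube, and by connectedness a.e.\ in $\Omega$.
\end{proof}

\subsection{Critical and subcritical functionals}
Given Proposition~\ref{ground}, the next theorem follows by the arguments of \cite{HPR,PP,PT}, which we include for completeness.

\begin{theorem}
Let Assumptions~\ref{assA} and~\ref{assV} hold, and let $Q_V\geq0$ on $\core$. The following are equivalent:
\begin{enumerate}
\item[$(a)$] $Q_V$ is critical;
\item[$(b)$] $Q_V$ has a null-sequence, which may then be chosen in $\core$;
\item[$(c)$] equation \eqref{eq} has exactly one positive supersolution $v$, up to a constant factor.
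\end{enumerate}
If these conditions fail, then $Q_V$ has a positive continuous Hardy-weight. If they hold, then $v$ is a solution, and every null-sequence converges in $L^p_\loc(\Omega)$, and a.e.\ along a subsequence, to a positive multiple of $v$. In that case there is also a positive continuous $W$ such that, for each $\psi\in\core$ with $\int_\Omega v\psi\dx\neq0$,
\begin{equation}\label{ptype}
\int_\Omega W|\varphi|^p\dx\leq C_\psi\Big(Q_V[\varphi]+\Big|\int_\Omega\varphi\psi\dx\Big|^p\Big)\qquad\forall\varphi\in\core.
\end{equation}
\end{theorem}
\begin{proof}
Let $c_j$ be the infimum of $Q_V[\varphi]$ over $\varphi\in\core$ with $\|\varphi\|_{L^p(\omega_j)}=1$. If $c_j>0$, then $c_j\mathbf 1_{\omega_j}$ is a Hardy-weight. If $c_j=0$, then mollifying and renormalizing the moduli of a minimizing sequence gives a smooth null-sequence. This proves $(a)\Rightarrow(b)$.

Proposition~\ref{ground}, applied to every subsequence, shows that a null-sequence converges in $L^p_\loc(\Omega)$ to $v/\|v\|_{L^p(U)}$ for each positive supersolution $v$. This proves $(b)\Rightarrow(c)$ and the convergence claim.

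Under $(c)$, the function $v$ is a solution by Theorem~\ref{main}. If $W$ were a Hardy-weight, the same theorem for $V-\min\{W,1\}$ would give a positive supersolution of \eqref{eq} that is not a solution. Hence $(c)\Rightarrow(a)$.

In the subcritical case, all $c_j$ are positive. Choose $\chi_j\in C_c(\omega_j)$ with $0\leq\chi_j\leq1$ and $\chi_j=1$ on $\omega_{j-1}$. Then $\sum_{j\geq2}2^{-j}\min\{c_j,1\}\chi_j$ is a positive continuous Hardy-weight.

In the critical case, let $W$ be such a weight for the subcritical functional $Q_{V+\mathbf 1_{\omega_1}}$. It suffices to bound $\|\varphi\|_{L^p(\omega_1)}^p$ by the right side of \eqref{ptype}. If no such bound held, there would be functions $u_k$ satisfying \eqref{null} with $U=\omega_1$ and $\int_\Omega u_k\psi\dx\to0$. Proposition~\ref{ground} would then give $\int_\Omega v\psi\dx=0$, a contradiction.
\end{proof}

\end{document}
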